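\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Keller's problem for complex potentials]{Keller's problem and sharp eigenvalue bounds for Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Keller's problem for complex potentials on $\R^N$, $N\ge2$: for $\gamma>0$ and $z\in\C\setminus[0,\infty)$ there is a potential $V$ of least $L^{\gamma+N/2}$-norm such that $z$ is an eigenvalue of $-\Delta+V$. The optimal potentials are generated by the dual ground states of
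$$
-\Delta u-zu=|u|^{p-2}\bar u .
$$
As a consequence we characterize the best constant in Frank's bound $|z|^\gamma\le D\int|V|^{\gamma+N/2}$, $0\le\gamma\le\frac12$. It is strictly larger than the self-adjoint constant unless $N=3$ and $\gamma=0$. Apart from this case, optimizing sequences for $\gamma<\frac12$ converge to potentials with a spectral singularity. Optimal potentials are unique and radial for $z$ near the negative axis, and for $\gamma>\frac12$ they are nonradial for $z$ near the positive axis.
\end{abstract}

\maketitle

\section{Introduction}

How small can a potential be if it is to produce a prescribed eigenvalue? For real potentials this question goes back to Keller \cite{Keller} and to Lieb and Thirring \cite{LT}. Let $N\ge2$, and let $\gamma>0$, or $\gamma=0$ and $N\ge3$. Put
$$
s=\gamma+\frac N2,\qquad p=\frac{2s}{s-1},\qquad\text{so that}\qquad \frac1{p'}-\frac1p=\frac1s .
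$$
If $V\in L^s(\R^N)$ is real, every negative eigenvalue $z$ of $-\Delta+V$ satisfies
\begin{equation}\label{eq:keller}
|z|^\gamma\le L_{\gamma,N}\int_{\R^N}|V|^s\,dx,\qquad L_{\gamma,N}=S_p^{-s},\qquad S_p=\inf_{u\ne0}\frac{\|u\|_{H^1}^2}{\|u\|_p^2},
\end{equation}
and the constant is sharp. For $\gamma>0$ the optimal potentials for $z=-1$ are the translates of $-Q^{p-2}$, where $Q$ is the positive radial solution of $-\Delta Q+Q=Q^{p-1}$ in $H^1(\R^N)$; see \cite{CFL}. For $\gamma=0$, $S_p$ equals the Sobolev constant $S$.

For complex potentials, eigenvalues may lie anywhere in $\Omega:=\C\setminus[0,\infty)$, and there is no min-max principle. Following the one-dimensional result of Abramov, Aslanyan and Davies \cite{AAD}, Laptev and Safronov \cite{LS} conjectured that
\begin{equation}\label{eq:frank}
|z|^\gamma\le D_{\gamma,N}\int_{\R^N}|V|^s\,dx\qquad\text{for every eigenvalue $z\in\Omega$ of $-\Delta+V$}
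\end{equation}
if $0<\gamma\le\frac N2$. The range of validity is now known. Frank \cite{F1} proved \eqref{eq:frank} for $\gamma\le\frac12$, including $\gamma=0$. Frank and Simon \cite{FS} proved it for radial potentials and $0<\gamma<\frac N2$. B\"ogli and Cuenin \cite{BC} showed that it fails in general for $\gamma>\frac12$. Bounds which degenerate near the positive axis hold for all $\gamma$, see \cite{FLLS,F3}.

Much less is known about constants; the problem survey \cite{CF}, for instance, leaves them aside. From now on $D_{\gamma,N}$ denotes the best constant in \eqref{eq:frank}. It agrees with the self-adjoint constant in the two classical cases $N=1$, $\gamma=\frac12$ \cite{AAD} and $N=3$, $\gamma=0$ \cite{F1}. Both proofs use that the modulus of the Green function is dominated by a Green function of the self-adjoint problem. For $N=1$ and $\gamma>\frac12$, Frank, Laptev and Seiringer \cite{FLS} gave an example which violates the self-adjoint bound. For the other pairs $(N,\gamma)$ with $N\ge2$ we know of no result which identifies $D_{\gamma,N}$, compares it with $L_{\gamma,N}$, or provides optimal potentials. These are the questions treated here.

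We call $z\in\Omega$ an eigenvalue of $-\Delta+V$ if $-\Delta u+Vu=zu$ has a nontrivial solution in $H^1(\R^N)$. Let $\cR_z=(-\Delta-z)^{-1}$, and let $\cV(z)$ be the set of all $V\in L^s(\R^N)$ for which
\begin{equation}\label{eq:BS}
u=-\cR_z(Vu)\qquad\text{for some $u\in L^p(\R^N)\setminus\{0\}$.}
\end{equation}
Thus $V\in\cV(z)$ if and only if $z$ is an eigenvalue. For $\gamma\le\frac12$ we also admit the boundary points $z=r\pm i0$, $r>0$. Then \eqref{eq:BS} says that there is a purely outgoing or incoming solution, and we speak of a \emph{spectral singularity}. Keller's problem is to minimize
$$
\mu(z):=\inf\{\|V\|_s:\ V\in\cV(z)\},
$$
and a minimizer is called an \emph{optimal potential} for $z$. By scaling,
\begin{equation}\label{eq:scaling}
\mu(re^{i\theta})=r^{\gamma/s}m(\theta),\qquad m(\theta):=\mu(e^{i\theta}).
\end{equation}
The dual problem which we associate with it is
\begin{equation}\label{eq:dual}
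\nu(z):=\sup_{\|v\|_{p'}=1}|B_z(v)|,\qquad B_z(v):=\int_{\R^N}v\,\cR_zv\,dx .
\end{equation}
Note that $v$ is complex-valued and that no complex conjugate appears in $B_z$. Our first result solves Keller's problem for $\gamma>0$.

\begin{theorem}\label{thm:A}
Let $N\ge2$, $\gamma>0$ and $z\in\Omega$.
\begin{itemize}
\item[(i)] We have $\mu(z)=1/\nu(z)$, and optimal potentials exist. Every minimizing sequence is relatively compact in $L^s(\R^N)$ up to translations.
\item[(ii)] The optimal potentials are exactly the functions $V=-|u|^{p-4}\bar u^2$, where $u$ has least $L^p$-norm among the nontrivial solutions of
\begin{equation}\label{eq:NLH}
-\Delta u-zu=|u|^{p-2}\bar u,\qquad u\in H^1(\R^N).
\end{equation}
\item[(iii)] The function $m$ is log-concave on $(0,2\pi)$, symmetric about $\pi$ and strictly increasing on $(0,\pi]$, with $m(\pi)=S_p$. The eigenvalues in $\Omega$ of all operators $-\Delta+V$ with $\|V\|_s\le1$ fill out exactly the set
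$$
\{re^{i\theta}\in\Omega:\ r^{\gamma/s}m(\theta)\le1\}.
$$
\end{itemize}
\end{theorem}

In particular, the self-adjoint bound \eqref{eq:keller} fails on every ray other than the negative axis. The next result concerns the best constant in \eqref{eq:frank}.

\begin{theorem}\label{thm:B}
Let $\gamma\le\frac12$ and $(N,\gamma)\ne(3,0)$. Then
$$
D_{\gamma,N}=\nu(1+i0)^s>L_{\gamma,N},\qquad\text{and}\qquad D_{\gamma,N}\ge(cN)^{N/4}L_{\gamma,N}
$$
with an absolute constant $c>0$. Equality in \eqref{eq:frank} never occurs.

Assume in addition that $\gamma<\frac12$. Let $V_n\in\cV(z_n)$ with $z_n\in\Omega$, $|z_n|=1$, $\Im z_n\ge0$ and $D_{\gamma,N}\|V_n\|_s^s\to1$. Then $z_n\to1$, and up to translations and a subsequence
$$
V_n\to-|u|^{p-4}\bar u^2\quad\text{in $L^s(\R^N)$,}\qquad\text{where}\quad 0\ne u=\cR_{1+i0}(|u|^{p-2}\bar u)\in L^p(\R^N).
$$
\end{theorem}

The conditions $|z_n|=1$ and $\Im z_n\ge0$ can always be achieved by scaling and complex conjugation. In the critical case $\gamma=0$, $N=3$, it follows from \cite{F1} that $\mu\equiv S$. In higher dimensions the answer changes across the imaginary axis.

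\begin{theorem}\label{thm:C}
Let $N\ge4$, $\gamma=0$ and $z\in\Omega$. If $\Re z\le0$, then $\mu(z)=S$ and there is no optimal potential. If $\Re z>0$, then $\mu(z)<S$ and assertions (i), (ii) of Theorem~\ref{thm:A} hold.
\end{theorem}

Finally we ask whether the radial symmetry of Keller's potential persists.

\begin{theorem}\label{thm:D}
Let $N\ge2$ and $\gamma>0$. There is $\delta=\delta(N,\gamma)>0$ with the following properties for $z=re^{i\theta}$.
\begin{itemize}
\item[(i)] If $|\theta-\pi|<\delta$, the optimal potential is unique up to translations, and one of its translates is radial.
\item[(ii)] If $\gamma>\frac12$ and $0<\theta<\delta$, the modulus of an optimal potential is not radial about any point.
\end{itemize}
\end{theorem}

Two points are not settled by these results. We obtain no closed formula for $\nu(1+i0)$. Also, the compactness statement in Theorem~\ref{thm:B} leaves out the Stein--Tomas endpoint $\gamma=\frac12$, where optimizing sequences might spread out along long tubes.

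The proofs proceed as follows. In Section~\ref{sec:dual} we show that $\mu=1/\nu$. The argument of \cite{F1} gives only a lower bound for $\mu$, in terms of the operator norm of $\cR_z$. To obtain an identity, we use that the Birman--Schwinger operator is complex symmetric, so that its norm is attained on the diagonal, as in Takagi's factorization \cite{Takagi}. Potentials were built from extremal functions of a localized resolvent already in \cite{BC}. The dual form \eqref{eq:dual} is a complex counterpart of the one which Ev\'equoz and Weth \cite{EW} use for real solutions of the nonlinear Helmholtz equation. Section~\ref{sec:nonvan} contains a version of their nonvanishing theorem which is uniform in $z$, and derives compactness from it. In Section~\ref{sec:angle} we exploit that $B_z(v)$ is holomorphic in $z$, and we prove Theorem~\ref{thm:A}. Theorems~\ref{thm:C} and~\ref{thm:B} are proved in Section~\ref{sec:const}, and Theorem~\ref{thm:D} in Section~\ref{sec:sym}.

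Functions are complex-valued, $\|\cdot\|_q$ is the norm of $L^q=L^q(\R^N)$, and the Fourier transform is unitary. Expressions such as $|u|^{p-4}\bar u^2$ or $\bar u/u$ are set to zero where $u=0$. We write $z=re^{i\theta}$ with $\theta\in I$, where $I=(0,2\pi)$ if $\gamma>\frac12$ and $I=[0,2\pi]$ if $\gamma\le\frac12$. The angles $0$ and $2\pi$ stand for $r+i0$ and $r-i0$. In view of \eqref{eq:scaling} we may take $r=1$ whenever this is convenient.

\section{Resolvent estimates and the dual principle}\label{sec:dual}

For $z\in\Omega$ the resolvent maps $L^{p'}\subset H^{-1}$ into $H^1\subset L^p$, and it is holomorphic in $z$ in operator norm. Near the positive axis we rely on the uniform Sobolev inequalities.

\begin{theorem}[Kenig, Ruiz and Sogge \cite{KRS}; Guti\'errez \cite{Gut}; see \cite{KL} for all $N\ge2$]\label{thm:KRS}
Let $1<a<b<\infty$ satisfy
$$
\frac2{N+1}\le\frac1a-\frac1b\le\frac2N,\qquad\frac1a>\frac{N+1}{2N},\qquad\frac1b<\frac{N-1}{2N}.
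$$
Then $\sup_{0<\theta<2\pi}\|\cR_{e^{i\theta}}\|_{L^a\to L^b}<\infty$.
\end{theorem}

This applies to $(a,b)=(p',p)$ if $\gamma\le\frac12$. If $\gamma<\frac12$, it also applies to $(p',q)$ for $q<p$ close to $p$.

The operator $\cR_z$ is the convolution with
$$
\Phi_z(x)=\frac i4\Bigl(\frac{k}{2\pi|x|}\Bigr)^{\frac{N-2}2}H^{(1)}_{\frac{N-2}2}(k|x|),\qquad k=\sqrt r\,e^{i\theta/2},
$$
and this formula also defines $\cR_{r\pm i0}$. By the asymptotics of the Hankel function, $\Phi_z*g$ depends continuously on $(r,\theta)\in(0,\infty)\times[0,2\pi]$ at every point if $g\in C_c^\infty$. Moreover, it is bounded by $C(1+|x|)^{\frac{1-N}2}$, locally uniformly in $(r,\theta)$. For $\gamma\le\frac12$ this majorant belongs to $L^p$. By Fatou's lemma, the bounds of Theorem~\ref{thm:KRS} extend to $\theta\in\{0,2\pi\}$. Dominated convergence and density then show, for all $\gamma$, that
\begin{equation}\label{eq:cont}
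(r,\theta)\mapsto\cR_{re^{i\theta}}g\in L^p\quad\text{is continuous on $(0,\infty)\times I$ for every $g\in L^{p'}$.}
\end{equation}
Since $\Phi_z$ is even, we have $\int g\,\cR_zf=\int f\,\cR_zg$.

For $0\le W\in L^s$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|W^{1/2}a\|_{p'}^2\le\|W\|_s\|a\|_2^2 .
\end{equation}
If $W\neq0$, equality holds if and only if $|a|^2$ is a constant multiple of $W^s$. Hence the Birman--Schwinger operator
$$
K_W:=W^{1/2}\cR_zW^{1/2}
$$
is bounded on $L^2$ and depends continuously on $W^{1/2}\in L^{2s}$. It is compact. Indeed, it suffices to consider bounded $W$ with compact support. Then only the restriction of $\Phi_z$ to a ball matters, and approximating this restriction in $L^1$ by bounded functions gives Hilbert--Schmidt approximations of $K_W$.

\begin{lemma}\label{lem:takagi}
Let $\sigma=\|K_W\|>0$. Suppose that $K_Wb=\sigma c$ with $\|b\|_2=\|c\|_2>0$. Then the functions $a_t=e^{it}b+e^{-it}\bar c$, $t\in\R$, satisfy
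\begin{equation}\label{eq:takagi}
K_Wa_t=\sigma\bar a_t .
\end{equation}
In particular, the equation $K_Wa=\sigma\bar a$ has a nontrivial solution, and
\begin{equation}\label{eq:Kbound}
\|K_W\|\le\nu(z)\|W\|_s .
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle b,K_W^*c\rangle=\sigma\|b\|_2^2$ and $\|K_W^*c\|_2\le\sigma\|b\|_2$, so $K_W^*c=\sigma b$. By the symmetry of $\cR_z$, $K_W^*c=\overline{K_W\bar c}$. Thus $K_W\bar c=\sigma\bar b$, and \eqref{eq:takagi} follows. A pair $b,c$ as in the statement exists because $K_W$ is compact, and $a_0$, $a_{\pi/2}$ do not both vanish. For a nontrivial solution $a$ of $K_Wa=\sigma\bar a$ we get from \eqref{eq:holder}
\begin{equation}\label{eq:chain}
\sigma\|a\|_2^2=B_z(W^{1/2}a)\le\nu(z)\|W^{1/2}a\|_{p'}^2\le\nu(z)\|W\|_s\|a\|_2^2 .
\end{equation}
This is \eqref{eq:Kbound}.
\end{proof}

Every $v$ with $\|v\|_{p'}=1$ can be written as $v=W^{1/2}a$ with $W=|v|^{2-p'}$ and $\|W\|_s=\|a\|_2=1$. For this choice of $W$,
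\begin{equation}\label{eq:forms}
\max\Bigl\{|B_z(v)|,\ \Bigl|\int\bar v\,\cR_zv\,dx\Bigr|\Bigr\}\le\|K_W\|\le\nu(z).
\end{equation}

\begin{proposition}\label{prop:dual}
For all $r>0$ and $\theta\in I$ we have $\mu(z)=1/\nu(z)$.
\end{proposition}

\begin{proof}
Let $V$ and $u$ satisfy \eqref{eq:BS}. Put $W=|V|$ and
\begin{equation}\label{eq:bc}
b=-W^{-1/2}Vu,\qquad c=W^{1/2}u,
\end{equation}
with $b=0$ where $W=0$. Then $K_Wb=c$ and $|b|=|c|$. Also $c\ne0$, since $u\ne0$ forces $Vu\ne0$. Therefore
\begin{equation}\label{eq:lower}
1\le\|K_W\|\le\nu(z)\|V\|_s .
\end{equation}

Conversely, let $W\ge0$ with $\sigma=\|K_W\|>0$, and let $a\ne0$ solve $K_Wa=\sigma\bar a$. The function $u=\cR_z(W^{1/2}a)$ satisfies $W^{1/2}u=\sigma\bar a$. Hence $u\ne0$ and $W^{1/2}a=\sigma^{-1}W\bar u$. This means that
\begin{equation}\label{eq:construct}
V:=-\frac W\sigma\,\frac{\bar u}{u}\in\cV(z),\qquad\|V\|_s\le\frac{\|W\|_s}{\sigma}.
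\end{equation}
By \eqref{eq:forms}, we can choose $W$ with $\|W\|_s=1$ and $\sigma$ arbitrarily close to $\nu(z)$.
\end{proof}

\begin{proposition}\label{prop:EL}
Let $V$ be an optimal potential for $z$. Then $V=-|u|^{p-4}\bar u^2$ for a nontrivial solution $u\in L^p$ of $u=\cR_z(|u|^{p-2}\bar u)$. Moreover, $f=|u|^{p-2}\bar u$ satisfies $B_z(f)=\nu(z)\|f\|_{p'}^2$.
\end{proposition}

\begin{proof}
Let $u$ be as in \eqref{eq:BS}, and let $W,b,c$ be as in \eqref{eq:bc}. Equality holds in \eqref{eq:lower}, so Lemma~\ref{lem:takagi} applies with $\sigma=1$. For each $t$ we then have equality throughout \eqref{eq:chain} with $a=a_t$. Consequently
$$
|a_t|^2=2|c|^2+2\Re(e^{2it}bc)
$$
is a constant multiple of $W^s$ for every $t$. Taking $t=0,\frac\pi4,\frac\pi2$, we see that $|c|^2=\kappa W^s$ and $bc=\kappa'W^s$ with constants $\kappa>0$ and $\kappa'\in\C$. Since $|b|=|c|$, we have $|\kappa'|=\kappa$. After multiplying $u$ by a unimodular constant we may assume that $\kappa'=\kappa$, that is, $b=\bar c$.

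Now $a_0=2b$, and $f:=W^{1/2}b=-Vu$ satisfies $B_z(f)=\nu(z)\|f\|_{p'}^2$. So $f$ minimizes the nonnegative differentiable functional $v\mapsto\nu(z)\|v\|_{p'}^2-\Re B_z(v)$, and hence
$$
u=\cR_zf=\nu(z)\|f\|_{p'}^{2-p'}|f|^{p'-2}\bar f .
$$
Thus $f$ is a positive multiple of $|u|^{p-2}\bar u$. Multiplying $u$ by a positive constant, we obtain $-Vu=f=|u|^{p-2}\bar u$. Finally, $W|u|^2=\kappa W^s$ shows that $V=0$ almost everywhere on $\{u=0\}$.
\end{proof}

\section{The nonvanishing property}\label{sec:nonvan}

In this section $\theta_n\to\theta$ in $I$, and we assume that
\begin{equation}\label{eq:H}
0<\theta<2\pi\qquad\text{or}\qquad\gamma<\tfrac12 .
\end{equation}
We abbreviate $z_n=e^{i\theta_n}$ and $\cR_n=\cR_{z_n}$. Under \eqref{eq:H} there is $q\in(1,p)$ such that the operators $\cR_n:L^{p'}\to L^q\cap L^p$ are uniformly bounded for large $n$. In the first case we take $q=2$, and in the second we use Theorem~\ref{thm:KRS}.

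A bounded sequence $(g_n)$ in $L^a$, $1<a<\infty$, is called \emph{vanishing} if $g_n(\cdot+x_n)\weakto0$ for every sequence $(x_n)\subset\R^N$. The following lemma is a variant of \cite[Theorem 3.1]{EW}, which concerns a fixed real energy and subcritical $p$, and is in the spirit of Lions' lemma \cite{Lions}.

\begin{lemma}\label{lem:nonvan}
Let $(f_n)\subset L^{p'}$ be vanishing. If $\gamma>0$, then $\|\cR_nf_n\|_p\to0$. If $\gamma=0$, then $\|\cR_nf_n\|_p\le S^{-1}\|f_n\|_{p'}+o(1)$.
\end{lemma}

\begin{proof}
Suppose that $(g_n)$ is vanishing in $L^a$ for some $a<p$, and let $\phi\in C_c^\infty$. Then $\|\phi*g_n\|_\infty\to0$, while $\phi*g_n$ is bounded in $L^a$. Hence
\begin{equation}\label{eq:phi}
\|\phi*g_n\|_p\to0 .
\end{equation}

The sequence $u_n=\cR_nf_n$ is bounded in $L^q\cap L^p$. It is vanishing, because by \eqref{eq:cont}
$$
\int\phi\,u_n(\cdot+x_n)\,dx=\int(\cR_n\phi)\,f_n(\cdot+x_n)\,dx\to0 .
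$$
With $G=\Phi_{-1}\in L^1$, the equation $(-\Delta+1)u_n=f_n+(1+z_n)u_n$ reads
$$
u_n=G*f_n+(1+z_n)\,G*u_n .
$$
Approximating $G$ in $L^1$ by test functions and using \eqref{eq:phi}, we find that $\|G*u_n\|_p\to0$. If $\gamma>0$, then $G\in L^{p/2}$. Approximating $G$ in this space and using Young's inequality and \eqref{eq:phi}, we also get $\|G*f_n\|_p\to0$. If $\gamma=0$, Sobolev's inequality and its dual give $\|G*f_n\|_p\le S^{-1}\|f_n\|_{p'}$.
\end{proof}

\begin{proposition}\label{prop:compact}
Assume \eqref{eq:H}, and assume $m(\theta)<S$ if $\gamma=0$. Let $V_n\in\cV(z_n)$ satisfy $\limsup\|V_n\|_s\le m(\theta)$. Then, up to translations and a subsequence, $V_n$ converges in $L^s$ to an optimal potential for $z=e^{i\theta}$.
\end{proposition}

\begin{proof}
Let $u_n=\cR_nf_n$ with $f_n=-V_nu_n$ and $\|u_n\|_p=1$. Then $\|f_n\|_{p'}\le\|V_n\|_s$, so $(f_n)$ is not vanishing by Lemma~\ref{lem:nonvan}. After translating and passing to a subsequence, we have $f_n\weakto f\ne0$ in $L^{p'}$ and $V_n\weakto V$ in $L^s$. By \eqref{eq:cont} and the symmetry of $\cR_n$, it follows that $u_n\weakto u:=\cR_zf$ in $L^p$. Since $(-\Delta-z)u=f$, we have $u\ne0$.

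Interior elliptic estimates show that $(u_n)$ is bounded in $W^{2,p'}_{\rm loc}$. This space embeds into $L^p_{\rm loc}$, and it embeds compactly into $L^{s'}_{\rm loc}$ because $s'=p/2$. Hence $V_nu_n\to Vu$ in the sense of distributions, so that $f=-Vu$ and $V\in\cV(z)$. Consequently
$$
m(\theta)\le\|V\|_s\le\liminf\|V_n\|_s\le\limsup\|V_n\|_s\le m(\theta).
$$
Thus $V$ is optimal, and the convergence is strong by the uniform convexity of $L^s$.
\end{proof}

\section{Dependence on the spectral parameter}\label{sec:angle}

\begin{lemma}\label{lem:convex}
The function $m$ is continuous and log-concave on $I$, and $m(2\pi-\theta)=m(\theta)$. It is nondecreasing on $I\cap[0,\pi]$, and strictly increasing on the part of this interval where $m<m(\pi)$. Moreover, $m(\pi)=S_p$.
\end{lemma}

\begin{proof}
The symmetry follows by complex conjugation. For $\|v\|_{p'}=1$ consider
$$
h_v(\zeta)=e^{\gamma\zeta/s}B_{e^\zeta}(v),\qquad\Im\zeta\in I .
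$$
This function is continuous by \eqref{eq:cont} and holomorphic in the open strip. By Proposition~\ref{prop:dual} and \eqref{eq:scaling},
\begin{equation}\label{eq:hv}
\sup_{\|v\|_{p'}=1}|h_v(\zeta)|=\frac1{m(\Im\zeta)},
\end{equation}
and the right-hand side is bounded when $\Im\zeta$ stays in a compact subset of $I$. The three lines theorem shows that $-\log m$ is convex on $I$. It is also lower semicontinuous, being a supremum of continuous functions. It is therefore continuous on $I$, including the endpoints if these belong to $I$. The monotonicity statements follow from convexity and symmetry.

Finally, $|B_{-1}(v)|\le\|v\|_{H^{-1}}^2$, with equality for real $v$. By duality, this gives $\nu(-1)=S_p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Propositions~\ref{prop:dual} and~\ref{prop:compact}. If $u\ne0$ solves \eqref{eq:NLH}, then $V=-|u|^{p-4}\bar u^2$ belongs to $\cV(z)$, and $\|V\|_s=\|u\|_p^{p-2}$. Together with (i) and Proposition~\ref{prop:EL}, this gives (ii).

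The description of the set of eigenvalues in (iii) follows from \eqref{eq:scaling} and the existence of optimal potentials. In view of Lemma~\ref{lem:convex}, it remains to exclude that $m$ is constant near $\pi$. Suppose that it is. By (i) and Proposition~\ref{prop:EL}, the supremum $\nu(-1)$ is attained by some $v$. Then \eqref{eq:hv} shows that $|h_v|$ has a local maximum at $i\pi$, so $h_v$ is constant. Hence
$$
t^{\gamma/s}|B_{-t}(v)|=\nu(-1)>0\qquad\text{for all $t>0$.}
$$
But the left-hand side tends to zero as $t\to\infty$. For $v\in L^2$ this is clear from $|B_{-t}(v)|\le t^{-1}\|v\|_2^2$ and $\gamma<s$. It extends to $v\in L^{p'}$ by density, because $t^{\gamma/s}\|\cR_{-t}\|_{L^{p'}\to L^p}$ does not depend on $t$. This contradiction completes the proof.
\end{proof}

\section{The critical case and the best constant}\label{sec:const}

For $N\ge3$ let $\Phi_0$ be the Newtonian kernel and $B_0(v)=\int v\,(\Phi_0*v)\,dx$. For $\gamma=0$ the sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} states that $B_0(|v|)\le S^{-1}\|v\|_{p'}^2$, with equality for $v=(1+|x|^2)^{-\frac{N+2}2}$. The test function computation below is of Brezis--Nirenberg type \cite{BN}. For the real part of $\cR_{1+i0}$ a corresponding strict inequality is due to Ev\'equoz and Ye\c{s}il \cite{EY}.

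\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:convex}, $\mu(z)\le S$ for all $z\in\Omega$. If $\Re z\le0$ and $z\ne0$, then
$$
|\Phi_z(x)|=\Bigl|\int_0^\infty e^{zt}(4\pi t)^{-\frac N2}e^{-\frac{|x|^2}{4t}}\,dt\Bigr|<\Phi_0(x)\qquad\text{for $x\ne0$.}
$$
Thus $|B_z(v)|<S^{-1}\|v\|_{p'}^2$ for every $v\ne0$. Hence $\mu(z)=S$, and by Proposition~\ref{prop:EL} there is no optimal potential.

Now let $z\in\Omega$ with $\Re z>0$, and let $v=(1+|x|^2)^{-\frac{N+2}2}$. The function $\hat v$ is bounded, Lipschitz and square integrable, and $\hat v(0)>0$. For $t>0$ we have
$$
B_{tz}(v)=B_0(v)+tz\,J(t),\qquad J(t)=\int_{\R^N}\frac{|\hat v(\xi)|^2}{|\xi|^2(|\xi|^2-tz)}\,d\xi ,
$$
and $\bigl||\xi|^2-tz\bigr|\ge c_z|\xi|^2$ with some $c_z>0$. If $N\ge5$, then $J(t)\to\int|\xi|^{-4}|\hat v|^2\,d\xi\in(0,\infty)$ as $t\to0$. If $N=4$, then
$$
J(t)=|S^3|\,|\hat v(0)|^2\int_0^1\frac{\rho\,d\rho}{\rho^2-tz}+O(1)=\tfrac12|S^3|\,|\hat v(0)|^2\log\tfrac1t+O(1).
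$$
In both cases $\Re B_{tz}(v)>B_0(v)=S^{-1}\|v\|_{p'}^2$ for small $t$. Since $\gamma=0$, it follows that $\nu(z)=\nu(tz)>S^{-1}$, that is, $\mu(z)<S$. So Proposition~\ref{prop:compact} applies, and (i), (ii) follow as in the proof of Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:scaling}, Lemma~\ref{lem:convex} and Proposition~\ref{prop:dual},
$$
D_{\gamma,N}=\sup_{0<\theta<2\pi}m(\theta)^{-s}=m(0)^{-s}=\nu(1+i0)^s,\qquad L_{\gamma,N}=m(\pi)^{-s}.
$$
Theorems~\ref{thm:A} and~\ref{thm:C} give $m(0)<m(\pi)$, hence $D_{\gamma,N}>L_{\gamma,N}$. Lemma~\ref{lem:convex} then yields $m(\theta)>m(0)$ for $0<\theta<2\pi$, so that \eqref{eq:frank} is always strict.

Let $V_n$ and $z_n=e^{i\theta_n}$, $0<\theta_n\le\pi$, be as in the theorem. Since $m(\theta_n)\le\|V_n\|_s\to m(0)$, we have $\theta_n\to0$. For $\gamma<\frac12$ the claim now follows from Propositions~\ref{prop:compact} and~\ref{prop:EL} with $\theta=0$.

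It remains to bound the quotient $D_{\gamma,N}/L_{\gamma,N}$ from below. As it exceeds $1$, we may assume that $N$ is large. Below, $c$ and $C$ denote positive absolute constants. Let $\beta=N/2$ and $v=\beta^{-N/2}e^{-|x|^2/(2\beta)}$, so that $\hat v=e^{-\beta|\xi|^2/2}$. By Stirling's formula,
$$
\Im B_{1+i0}(v)=\frac\pi2|S^{N-1}|e^{-\beta}\ge c\sqrt N\Bigl(\frac{2\pi}N\Bigr)^{\frac N2}.
$$
Since $s\ge N/2$ and $2/p'=1+1/s$, we also have
$$
\|v\|_{p'}^2=\Bigl(\frac\pi\beta\Bigr)^{\frac N2}(\pi\beta)^{\frac N{2s}}\Bigl(1+\frac1s\Bigr)^{\frac N{p'}}\le CN\Bigl(\frac{2\pi}N\Bigr)^{\frac N2}.
$$
Hence $m(0)\le C\sqrt N$. On the other hand, H\"older's and Sobolev's inequalities give $m(\pi)=S_p\ge S^{N/(2s)}$. As $S\ge cN$ and $2s\le N+1$, this implies $m(\pi)\ge cN$. Therefore $D_{\gamma,N}/L_{\gamma,N}\ge(c\sqrt N)^{N/2}$ for large $N$, as claimed.
\end{proof}

\section{Symmetry and symmetry breaking}\label{sec:sym}

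Let $\gamma>0$. We use two classical facts on the ground state $Q$; see \cite{Kwong,Weinstein} and the account in \cite{CFL}. The real minimizers for $S_p$ are the nonzero multiples of the translates of $Q$. The kernel of $-\Delta+1-(p-1)Q^{p-2}$ is spanned by $\partial_1Q,\dots,\partial_NQ$.

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(i)]
We regard $L^p$ as a real Banach space. The map $\cN(u)=|u|^{p-2}\bar u$ is of class $C^1$ from $L^p$ to $L^{p'}$, and for real functions $a,b$
$$
\cN'(Q)(a+ib)=(p-1)Q^{p-2}a-iQ^{p-2}b .
$$
The operator $\cR_{-1}\cN'(Q)$ is compact on $L^p$, since $Q$ decays and $p$ is subcritical. Since $-\Delta+1+Q^{p-2}$ is positive, the kernel of $1-\cR_{-1}\cN'(Q)$ is the real span of the $\partial_jQ$. Thus this operator is bounded below on
$$
Y=\Bigl\{u\in L^p:\ \Re\int u\,\partial_jQ\,dx=0\ \text{ for $j=1,\dots,N$}\Bigr\}.
$$
Because $\cR_z$ is norm continuous near $z=-1$, there is $\varepsilon>0$ such that for $|\theta-\pi|<\varepsilon$
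\begin{equation}\label{eq:unique}
\text{at most one $u\in Y$ with $\|u-Q\|_p<\varepsilon$ solves $u=\cR_{e^{i\theta}}\cN(u)$.}
\end{equation}

Now let $\theta_n\to\pi$, and let $V_n=-|u_n|^{p-4}\bar u_n^2$ be optimal for $e^{i\theta_n}$, with $u_n$ as in Theorem~\ref{thm:A}. By Lemma~\ref{lem:convex} and Proposition~\ref{prop:compact}, we may assume after translations and along a subsequence that $V_n\to V$ in $L^s$, where $\|V\|_s=S_p$. The sequence $(u_n)$ is bounded in $H^1$, so we may also assume that $u_n\to u$ weakly and almost everywhere. Then $|u|^{p-2}=|V|$, which gives $\|u_n\|_p\to\|u\|_p$ and $u_n\to u$ in $L^p$. The limit solves \eqref{eq:NLH} with $z=-1$, and therefore
$$
\|u\|_{H^1}^2=\int|u|^{p-2}\bar u^2\,dx\le\|u\|_p^p=S_p\|u\|_p^2\le\|u\|_{H^1}^2 .
$$
So $u$ is real and is a minimizer for $S_p$. By the equation, $u=\pm Q(\cdot-y)$. Changing the sign of $u_n$ does not change $V_n$, so we may assume that $u_n\to Q$. The matrix with entries $\int\partial_iQ\,\partial_jQ\,dx$ is invertible. By the implicit function theorem, further small translations achieve $u_n\in Y$.

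Arguing by contradiction, we conclude that for $\theta$ close to $\pi$ every optimal potential is a translate of one generated by a solution as in \eqref{eq:unique}. This proves uniqueness. The conditions in \eqref{eq:unique} are invariant under $O(N)$, so that solution is radial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\,(ii)]
Let $z=e^{i\theta}$ with $0<\theta<1$. We first record the Knapp-type upper bound for $m$ which underlies \cite{BC}. Fix $0\ne\phi\in C_c^\infty$, and define $v$ by
$$
\hat v(\xi_1,\xi')=\phi\bigl(\theta^{-1}(\xi_1-1),\theta^{-1/2}\xi'\bigr).
$$
On the support of $\hat v$ we have $\Im(|\xi|^2-z)^{-1}\ge c/\theta$. Moreover, $\|v\|_2^2/\|v\|_{p'}^2$ is a constant multiple of $\theta^{\frac{N+1}{2s}}$. So \eqref{eq:forms} gives
\begin{equation}\label{eq:knapp}
m(\theta)\le C\,\theta^{1-\frac{N+1}{2s}} .
\end{equation}

Since $\gamma>\frac12$, we can fix $s_0$ with $\frac{N+1}2<s_0<\min\{s,N\}$. By the theorem of Frank and Simon \cite{FS}, there is $c>0$, independent of $\theta$, such that every radial $V\in L^{s_0}$ with eigenvalue $z$ satisfies $\|V\|_{s_0}\ge c$. We claim that
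\begin{equation}\label{eq:radial}
\|K_W\|\le c^{-1}\|W\|_{s_0}\qquad\text{for radial $W\ge0$.}
\end{equation}
Let $\sigma=\|K_W\|>0$, and let $a\ne0$ solve $K_Wa=\sigma\bar a$. For a real normalized spherical harmonic $y$, the orthogonal projection onto the functions of the form $g(|x|)y(x/|x|)$ commutes with $K_W$ and with complex conjugation. We may therefore take $a$ of this form. Then $u=\cR_z(W^{1/2}a)$ has the same form, and the potential in \eqref{eq:construct} is radial. Applying the bound of \cite{FS} to this potential gives \eqref{eq:radial}.

Next let $W\ge0$ be radial with $\|W\|_s=1$, and put $W_0=W^{s/s_0}$. We apply the three lines theorem to the family $W_0^{\zeta/2}\cR_zW_0^{\zeta/2}$, first for simple radial $W$ and then in general by approximation. On $\Re\zeta=1$ we use \eqref{eq:radial}, and on $\Re\zeta=0$ we use $\|\cR_z\|_{L^2\to L^2}=1/\sin\theta$. At $\zeta=s_0/s$ we obtain
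$$
\|K_W\|\le C\,\theta^{-1+\frac{s_0}s}.
$$
If $V$ is optimal for $z$ and $|V|$ is radial about some point, then \eqref{eq:lower} and \eqref{eq:knapp} now imply
$$
1\le\|K_{|V|}\|\le C\,\theta^{-1+\frac{s_0}s}\,m(\theta)\le C\,\theta^{\frac1s\left(s_0-\frac{N+1}2\right)} .
$$
This is impossible for small $\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAD} A.~A. Abramov, A.~Aslanyan and E.~B. Davies, Bounds on complex eigenvalues and resonances, \emph{J. Phys. A} 34 (2001), 57--72.

\bibitem{BC} S.~B\"ogli and J.-C. Cuenin, Counterexample to the Laptev--Safronov conjecture, \emph{Comm. Math. Phys.} 398 (2023), 1349--1370.

\bibitem{BN} H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{CFL} E.~A. Carlen, R.~L. Frank and E.~H. Lieb, Stability estimates for the lowest eigenvalue of a Schr\"odinger operator, \emph{Geom. Funct. Anal.} 24 (2014), 63--84.

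\bibitem{CF} J.-C. Cuenin and R.~L. Frank, Open problem: Violation of locality for Schr\"odinger operators with complex potentials, arXiv:2409.11285.

\bibitem{EW} G.~Ev\'equoz and T.~Weth, Dual variational methods and nonvanishing for the nonlinear Helmholtz equation, \emph{Adv. Math.} 280 (2015), 690--728.

\bibitem{EY} G.~Ev\'equoz and T.~Ye\c{s}il, Dual ground state solutions for the critical nonlinear Helmholtz equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 1155--1186.

\bibitem{F1} R.~L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, \emph{Bull. Lond. Math. Soc.} 43 (2011), 745--750.

\bibitem{F3} R.~L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials. III, \emph{Trans. Amer. Math. Soc.} 370 (2018), 219--240.

\bibitem{FLLS} R.~L. Frank, A.~Laptev, E.~H. Lieb and R.~Seiringer, Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials, \emph{Lett. Math. Phys.} 77 (2006), 309--316.

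\bibitem{FLS} R.~L. Frank, A.~Laptev and R.~Seiringer, A sharp bound on eigenvalues of Schr\"odinger operators on the half-line with complex-valued potentials, arXiv:0903.2053.

\bibitem{FS} R.~L. Frank and B.~Simon, Eigenvalue bounds for Schr\"odinger operators with complex potentials. II, \emph{J. Spectr. Theory} 7 (2017), 633--658.

\bibitem{Gut} S.~Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation, \emph{Math. Ann.} 328 (2004), 1--25.

\bibitem{Keller} J.~B. Keller, Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation, \emph{J. Math. Phys.} 2 (1961), 262--266.

\bibitem{KRS} C.~E. Kenig, A.~Ruiz and C.~D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.

\bibitem{KL} Y.~Kwon and S.~Lee, Sharp resolvent estimates outside of the uniform boundedness range, \emph{Comm. Math. Phys.} 374 (2020), 1417--1467.

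\bibitem{Kwong} M.~K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LS} A.~Laptev and O.~Safronov, Eigenvalue estimates for Schr\"odinger operators with complex potentials, \emph{Comm. Math. Phys.} 292 (2009), 29--54.

\bibitem{Lieb} E.~H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{LT} E.~H. Lieb and W.~Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton Univ. Press, 1976, 269--303.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

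\bibitem{Takagi} T.~Takagi, On an algebraic problem related to an analytic theorem of Carath\'eodory and Fej\'er and on an allied theorem of Landau, \emph{Japan. J. Math.} 1 (1924), 83--93.

\bibitem{Weinstein} M.~I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}

\end{document}
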